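\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Quantum $Sp(n,1)$ has Cowling--Haagerup constant $[2n-1]_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantizations of $Sp(n,1)$ and $F_{4(-20)}$, defined as Drinfeld doubles of quantum symmetric pairs, are weakly amenable for all $0<q<1$. Their Cowling--Haagerup constants, computed with bi-invariant multipliers, are $[2n-1]_q$ and $1+(q^3+q^{-3})[10]_q$.
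\end{abstract}

\maketitle

\section{Introduction}

A locally compact group is weakly amenable if the constant function $1$ can be approximated by compactly supported functions with uniformly bounded Herz--Schur norms. The best bound is called the Cowling--Haagerup constant. De Canni\`ere and Haagerup showed that it is $1$ for the Lorentz groups \cite{DH}. Cowling and Haagerup found the values $2n-1$ for $Sp(n,1)$ and $21$ for $F_{4(-20)}$, and used them to distinguish the von Neumann algebras of lattices \cite{CH}.

Weak amenability has since been studied for quantum groups and for rigid $C^*$-tensor categories \cite{Fr}, \cite{PV}. De Commer, Freslon and Yamashita proved that the dual of $SU_q(2)$ is centrally weakly amenable with constant $1$ \cite{DFY}. This is a statement about bi-invariant multipliers of the Drinfeld double, the quantum $SL(2,\C)$. Caspers obtained the constant $1$ for the extended quantum $SU(1,1)$ \cite{Cas}.

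A quantization of arbitrary real semisimple groups was introduced by De Commer and Dzokou Talla \cite{DD}, \cite{DC}. It is the Drinfeld double of one of Letzter's quantum symmetric pairs \cite{Le1}, \cite{Kol}. One can therefore ask for a quantum version of the theorem of Cowling and Haagerup. To our knowledge, it has not been determined whether quantum $Sp(n,1)$ and quantum $F_{4(-20)}$ are weakly amenable.

In this note we prove that they are, and we compute the constants (Definition \ref{def}, Theorem \ref{main}):
$$\Lambda(Sp_q(n,1))=[2n-1]_q\quad(n\ge2),\qquad \Lambda(F_{4(-20),q})=1+(q^3+q^{-3})[10]_q .$$
Both are strictly larger than the classical values, to which they converge as $q\to1$.

The argument goes as follows. A bi-invariant multiplier is a functional on a quantum projective space. Its norm can be computed on a subalgebra with three generators. We find the relations in this subalgebra, and we write the Haar state as a sum over an explicit countable family of weighted shift representations. In each of these representations, a spherical function is given by an operator of rank one. As the spherical function approaches the trivial one, the traces of all but two of these operators (four for $F_4$) tend to zero. The surviving traces alternate in sign, and the constant is the sum of their absolute values.

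The overall plan follows \cite{CH}, with our subalgebra in the role of the radial functions on the solvable group $AN$. The use of Al-Salam--Chihara polynomials to analyze the Haar state goes back to Koelink and Verding for $SU_q(2)$ \cite{KV}. Along the way we identify the spherical functions with Askey--Wilson polynomials. Results of this kind are known (see \cite{Koo}, \cite{Le2}, \cite{Sch}, \cite{Han}), but the short derivation is included to fix the parameters.

Section 2 describes the quantum symmetric pairs and their multipliers, and collects the special functions that we need. Section 3 contains the proof. The appendix counts some classical invariants.

\section{Preliminaries}

Fix $0<q<1$ and put
$$[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \{k\}=q^k+q^{-k},\qquad p=q^2,\qquad (x_1,\dots,x_l)_k=\prod_{i=1}^l\prod_{j=0}^{k-1}(1-x_ip^j).$$
Inner products are linear in the first variable.

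\subsection{The quantum symmetric pairs}

Let $\mathfrak g$ be of type $C_{n+1}$ with $n\ge2$, or of type $F_4$. Short roots have squared length $2$, and $\rho$ is the half sum of the positive roots. On $U=U_q(\mathfrak g)$ we use the Hopf $*$-structure
$$\Delta(E_j)=1\otimes E_j+E_j\otimes K_j,\quad \Delta(F_j)=K_j^{-1}\otimes F_j+F_j\otimes1,\quad E_j^*=F_jK_j,\quad K_j^*=K_j,$$
with $K_j$ group-like, counit $\eps$ and antipode $S$. We write $V(\mu)$ for the irreducible unitary type 1 module of highest weight $\mu$. Our general references are \cite{Ja} and \cite{NT}.

We will use the following standard fact. If $\beta:V(\mu)\otimes V(\mu)\to\C$ is a module map, and $w_+,w_-$ are highest and lowest weight vectors, then
\begin{equation}\label{form}
\beta(w_-,w_+)=(-1)^{\operatorname{ht}(2\mu)}q^{-(\rho,2\mu)}\beta(w_+,w_-).
\end{equation}

Let $\alpha$ be the simple root $\alpha_2$ of $C_{n+1}$ or $\alpha_4$ of $F_4$, in Bourbaki's numbering, and let $E,F,K$ be the corresponding generators. The fundamental weight $\lambda$ attached to $\alpha$ is the highest short root. The other nodes generate a Hopf $*$-subalgebra $U_\bullet$. Let $w_\bullet$ be the longest element of its Weyl group, and let $T$ be Lusztig's operator for $w_\bullet$, acting both on $U$ and on modules. We have $\alpha+w_\bullet\alpha=\lambda$, $(\lambda,\lambda)=2$ and $(\lambda,\alpha)=1$. Define constants by the table
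$$\begin{array}{c|c|c|c|c|c}
G&\mathfrak g&\varrho=(\rho,\lambda)&\gamma&a_+&a_-\\ \hline
Sp(n,1)&C_{n+1}&2n+1&[n+1]/([2][n-1])&q^{2n-1}&-q^3\\
F_{4(-20)}&F_4&11&[3]/[2]&q^5&-q^7
\end{array}$$
and put $r=q^\varrho$ and $b=-q$. In both cases one checks that
\begin{equation}\label{const}
b^2=p,\qquad a_+a_-=rb,\qquad e:=r+b+a_++a_-=-(1+rb)/\gamma .
\end{equation}

There is a scalar $t\ne0$ such that $U_\bullet$ and
$$Z=F+t\,T(E)K^{-1}$$
generate a $*$-subalgebra $I\subset U$ with $\Delta(I)\subset U\otimes I$. See \cite{Le1}, \cite{Kol} for the coideal property and \cite{DNTY} for the $*$-invariance. (Our coproduct is opposite to that of \cite{Kol}.) The algebra $I$ quantizes the maximal compact subgroup of $G$.

A vector $v$ is $I$-invariant if $uv=\eps(u)v$ for all $u\in I$. Its weight components are then $U_\bullet$-invariant, so they are fixed by $T$ and their weights are multiples of $\lambda$. The equation $Zv=0$ shows that the top component is killed by $E$, and is thus a highest weight vector. Hence $\dim V(\mu)^I\le1$, and $V(\mu)^I=0$ unless $\mu=k\lambda$.

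\begin{lem}\label{vector}
The module $V=V(\lambda)$ has an $I$-invariant unit vector $v=v_++v_0+v_-$, with components of weights $\lambda,0,-\lambda$. Their squared norms satisfy $n_\pm=\gamma r^{\pm1}n_0$. Moreover $\langle FEv_0,v_0\rangle=\gamma n_0$, and the three components span the $U_\bullet$-invariants of $V$.
\end{lem}

\begin{proof}
The nonzero weights of $V$ are the short roots, each with multiplicity one. By \cite[Chapter 5A]{Ja}, the zero weight space has a basis $(h_j)$ indexed by the short simple roots, such that $F_jE_j=\langle\,\cdot\,,h_j\rangle h_j$ on this space. The generators $E_j,F_j$ for long roots vanish there. The Gram matrix has $[2]$ on the diagonal, entries of modulus one for adjacent nodes, and zeros elsewhere. For a chain of $l$ nodes its determinant is $[l+1]$.

So the $U_\bullet$-invariants of weight zero form a line $\C v_0$, orthogonal to the $h_j$ with $\alpha_j\ne\alpha$. The number $\langle FEv_0,v_0\rangle/\|v_0\|^2$ is the Gram determinant divided by the minor that omits $\alpha$. This is $\gamma$.

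The equation $Zv=0$ reads
$$Fv_+=-t\,T(Ev_0),\qquad Fv_0=-tq\,T(Ev_-),$$
and it determines nonzero vectors $v_\pm$ from $v_0$. Now $Ev_0$ and $Ev_-$ are lowest weight vectors of isomorphic $U_\bullet$-modules, so $T$ multiplies their norms by the same factor. Since
$$\|Fv_+\|^2=q^{-1}n_+,\quad \|Ev_0\|^2=q^2\gamma n_0,\quad \|Fv_0\|^2=\gamma n_0,\quad \|Ev_-\|^2=qn_-,$$
we get $n_+n_-=\gamma^2n_0^2$.

Let $\beta$ be a nonzero invariant form on $V$. The coideal property makes $\beta(\,\cdot\,,v)$ an $I$-invariant functional, so we may assume that it equals $\langle\,\cdot\,,v\rangle$. By \eqref{form}, $n_-=\beta(v_-,v_+)=r^{-2}\beta(v_+,v_-)=r^{-2}n_+$.
\end{proof}

The vector $v^{\otimes k}$ is $I$-invariant and has a nonzero component in $V(k\lambda)$. Thus $\dim V(k\lambda)^I=1$ for all $k\ge0$.

\subsection{Multipliers and weak amenability}

Let $\mathcal O$ be the Hopf $*$-algebra of matrix coefficients of the modules $V(\mu)$. Then $U$ acts on $\mathcal O$ by $(u\rhd c)(u')=c(u'u)$. On the $C^*$-completion of $\mathcal O$, the Haar state $h$ is faithful and the counit $\eps$ is bounded \cite{NT}. The quantum quaternionic or octonionic projective space is the $*$-subalgebra
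$$B=\{c\in\mathcal O: c(uu')=\eps(u)c(u')\text{ for }u\in I,\ u'\in U\}=\bigoplus_{k\ge0}B_k,\qquad B_k\cong V(k\lambda).$$
The spaces $B_k$ are self-adjoint and mutually orthogonal for $h$, and $B_jB_k\subset B_0+\dots+B_{j+k}$. The projection $\E$ onto the $U_\bullet$-invariants is integration over a quantum subgroup, so it is a contractive conditional expectation.

The quantum group $G_q$ is given by the Drinfeld double, which is generated by $B$ and $I$ with the relations $uc=(u_{(1)}\rhd c)u_{(2)}$ \cite{DD}, \cite{DC}. A \emph{bi-invariant multiplier} of $G_q$ is a map $cu\mapsto\Theta(c)u$, where $\Theta:B\to B$ is a scalar on each $B_k$. Represent the double on $L^2(B)\otimes L^2(\mathcal O)$ by $c\mapsto\Delta(c)$ and $u\mapsto1\otimes u$. The multiplier is then a restriction of $\Theta\otimes\mathrm{id}$, so its completely bounded norm is $\|\Theta\|_{cb}$.

The classical constant can be computed with bi-invariant multipliers, by averaging. As in \cite{DFY} and \cite{PV}, we use such multipliers for the definition.

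\begin{defi}\label{def}
The \emph{Cowling--Haagerup constant} $\Lambda(G_q)$ is the infimum of the numbers $C$ for which there are bi-invariant multipliers with $\Theta_i$ of finite rank, $\|\Theta_i\|_{cb}\le C$ and $\Theta_i\to\mathrm{id}$ pointwise on $B$. We call $G_q$ \emph{weakly amenable} if $\Lambda(G_q)<\infty$.
\end{defi}

The $I$-invariant functionals on $B$ are those that restrict to a multiple of $\eps$ on each $B_k$. They correspond to multipliers by $\omega=\eps\circ\Theta$ and $\Theta=(\omega\otimes\mathrm{id})\Delta$. These two formulas give $\|\Theta\|_{cb}=\|\omega\|$. We call an invariant functional \emph{finite} if it vanishes on all but finitely many $B_k$. Our task is to approximate $\eps$ by finite functionals of small norm.

\subsection{Two families of orthogonal polynomials}

Write $s=w+w^{-1}$ and define the entire function
$$\Pi_a(s)=(aw,a/w)_\infty=\prod_{j\ge0}(1-ap^js+a^2p^{2j}).$$
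Let $\nu$ be the image of $|(e^{2i\theta})_\infty|^2\,d\theta/2\pi$ under $s=2\cos\theta$, $0\le\theta\le\pi$. The following facts are in \cite[\S14.8, \S14.1]{KLS}.

For $-1<a<1$, the Al-Salam--Chihara polynomials satisfy
\begin{equation}\label{asc}
sQ_j=Q_{j+1}+(a+b)p^jQ_j+(1-p^j)(1-abp^{j-1})Q_{j-1},\qquad
\sum_{j\ge0}\frac{Q_j(s)}{(p)_j}z^j=\frac{(az,bz)_\infty}{(zw,z/w)_\infty}.
\end{equation}
The polynomials $P^a_j=Q_j/\sqrt{(p,ab)_j}$ are orthonormal for the probability measure $\mu_a=(p,ab)_\infty\,\nu/(\Pi_a\Pi_b)$.

The Askey--Wilson polynomials in base $p$ with parameters $r,a_+,a_-,b$ are orthogonal for the probability measure $\mu$ proportional to $\nu/(\Pi_r\Pi_{a_+}\Pi_{a_-}\Pi_b)$. Normalize them to take the value $1$ at $s=\{\varrho\}$. In view of \eqref{const}, their recurrence is
\begin{equation}\label{aw}
s\varphi_k=A_k\varphi_{k+1}+(\{\varrho\}-A_k-C_k)\varphi_k+C_k\varphi_{k-1},
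\end{equation}
$$A_k=\frac{(1-r^2p^k)(1-ra_+p^k)(1-ra_-p^k)}{r(1+rbp^k)(1-r^2p^{2k})},\qquad
C_k=\frac{r(1-p^k)(1-ba_+p^{k-1})(1-ba_-p^{k-1})}{(1+rbp^{k-1})(1-r^2p^{2k})}.$$

\section{Quantum $Sp(n,1)$ and $F_{4(-20)}$}

For $\eta\in V$, let $f_\eta\in B_1$ be the matrix coefficient $u\mapsto\langle u\eta,v\rangle$. Put
$$X=f_{v_+}/n_+,\qquad y=f_{v_0}/n_0,\qquad Y=(y-1)/\gamma .$$
Then $\eps(X)=1$ and $\eps(Y)=0$. The $U_\bullet$-invariants of $B_1$ form a self-adjoint space, so comparing weights and counits gives $X^*=f_{v_-}/n_-$ and $Y^*=Y$. By Lemma \ref{vector},
$$f_v=n_0(1+\gamma L),\qquad\text{where}\quad L=rX+Y+r^{-1}X^*.$$
Thus $L$ is $I$-invariant and $\eps(L)=\{\varrho\}$. We also have $\|f_v\|\le1=\eps(f_v)$, since $f_v$ is a diagonal coefficient of a unitary corepresentation. Let $\A$ be the unital $*$-algebra generated by $X$ and $Y$.

\begin{prop}\label{rel}
The following hold in $B$.
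\begin{enumerate}
\item $YX=pXY$ and $X^*X-p^2XX^*=1-p^2+q(1-p)Y$.
\item $h(Xc)=r^2h(cX)$ for all $c\in B$.
\item $X^k\in B_k$ and $W_k:=X^k\big(e-(1+rbp^k)Y\big)\in B_{k+1}$ for all $k\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d$ be the quantum dimension of $V$. Lemma \ref{vector} gives $\langle K_{2\rho}^{-1}v,v\rangle=1$. So Schur orthogonality gives $h(X^*X)=1/(n_+d)$ and $h(XX^*)=r^2/(n_+d)$. Only the component of $c$ along $X^*$ contributes to either side of (2), which proves (2).

Let $\eta\in V$ have weight $\lambda-\zeta$ with $\zeta\ne0$. The formula for $\Delta(F_j)$ shows that $v_+\otimes\eta-q^{-(\lambda,\zeta)}\eta\otimes v_+$ is orthogonal to every vector $F_{j_1}\cdots F_{j_l}(v_+\otimes v_+)$. It is therefore orthogonal to $V(2\lambda)$, and
\begin{equation}\label{cartan}
Xf_\eta-q^{-(\lambda,\zeta)}f_\eta X\in B_0+B_1 .
\end{equation}
Taking $\eta=v_0$ gives $YX-pXY\in\C X$, and the counit shows that this element is zero. Taking $\eta=v_-$ gives, in the same way, $X^*X-p^2XX^*=1-p^2+\kappa Y$ for a scalar $\kappa$. Apply $h$, and use $h(Y)=-1/\gamma$ and $1/n_+=(\gamma^{-1}+\{\varrho\})/r$. We find that $\kappa=q(1-p)$ is equivalent to
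$$d=[\varrho+2]\,\frac{1+\gamma\{\varrho\}}{\gamma[2]-1}.$$
The right side equals $[2n+3][n]\{n+2\}/[2]$ for $C_{n+1}$ and $[13]\{4\}(\{6\}-1)$ for $F_4$. These are the values of $d$ given by the quantum Weyl dimension formula. This proves (1).

For (3), $X^k$ is a highest weight vector of weight $k\lambda$, so it lies in $B_k$. Put $x'=F\rhd X$ and $y'=E\rhd y$. The weights $2\lambda-\alpha$ and $\lambda+\alpha$ do not occur in $B_0+B_1$. Hence \eqref{cartan} gives
$$Xx'=q^{-1}x'X,\qquad Xy'=q^{-1}y'X .$$
The elements $x'$ and $y'$ are highest and lowest weight vectors of one irreducible $U_\bullet$-module. Their weights differ by $\lambda-2\alpha$, which has even height ($2n-2$ or $6$) and pairs with $\rho$ to give $\varrho-2$. So \eqref{form}, applied to $U_\bullet$, gives $\E(y'x')=q^{2-\varrho}\,\E(x'y')$. By Lemma \ref{vector} we also have $\E(F\rhd y')=\gamma y$.

Now apply $F$ and then $\E$ to $Xy'=q^{-1}y'X$. The result is
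$$(1-q^{-1-\varrho})\,\E(x'y')=q^{-1}\gamma(yX-Xy)=(q-q^{-1})\gamma^2XY .$$
The element $X^ky'$ lies in $B_{k+1}$, because its weight $k\lambda+\alpha$ does not occur in $B_0+\dots+B_k$. Since $F\rhd X^k=[k]X^{k-1}x'$, the space $B_{k+1}$ contains
$$\E\big(F\rhd(X^ky')\big)=q^{-k}\gamma X^ky+[k]X^{k-1}\E(x'y')=q^{-k}\gamma\,X^k\Big(1+\gamma\,\frac{1+rbp^k}{1+rb}\,Y\Big).$$
By \eqref{const}, this is a nonzero multiple of $W_k$.
\end{proof}

\subsection{The Haar state}

For $-1<a<1$, the formulas
$$\pi_a(X)\delta_j=\sqrt{(1-p^{j+1})(1-abp^j)}\;\delta_{j+1},\qquad \pi_a(Y)\delta_j=(a+b)p^j\delta_j\qquad(j\ge0)$$
define bounded operators on $\ell^2$ that satisfy the relations of Proposition \ref{rel}(1). The kernel of $\pi_a(X)^*$ is spanned by the cyclic vector $\delta_0$, on which $Y$ acts by $a+b$. So the $\pi_a$ are irreducible and pairwise inequivalent. Put $D\delta_j=r^j\delta_j$, and define
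$$\Sigma=\{a_+p^l,\ a_-p^l:l\ge0\},\qquad m(a)=m_0\,|a|\,(1-a/b)\,\frac{(pa/a_+,\ pa/a_-)_\infty}{(aa_+/p,\ aa_-/p)_\infty}\quad(a\in\Sigma).$$
For $m_0>0$ these weights are positive and summable. We choose $m_0$ so that their sum is $1-r^2$.

\begin{prop}\label{haar}
For $a\in\Sigma$, the $\pi_a$ are representations of $\A$. For $c\in\A$ we have
$$h(c)=\sum_{a\in\Sigma}m(a)\Tr\big(D^2\pi_a(c)\big),\qquad \|c\|=\sup_{a\in\Sigma}\|\pi_a(c)\| .$$
\end{prop}

\begin{proof}
We prove the first formula on the abstract $*$-algebra defined by the relations of Proposition \ref{rel}(1). The other assertions then follow, because $h$ is faithful.

This algebra is spanned by the monomials $X^iY^lX^{*k}$. Consider a functional $\psi$ that vanishes on the monomials with $i\ne k$ and satisfies $\psi(Xc)=r^2\psi(cX)$. For $k\ge1$, move the first $X$ of $X^kY^lX^{*k}$ to the right end and commute it back. This expresses $(1-r^2p^{2k+l})\psi(X^kY^lX^{*k})$ through monomials with smaller $k$. So $\psi$ is determined by the numbers $\psi(Y^l)$.

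Both $h$ and $\tau_a=\Tr(D^2\pi_a(\,\cdot\,))$ are functionals of this kind. Each $\tau_a(c)$ is a polynomial in $a$, and $\tau_a(Y^l)=(a+b)^l/(1-r^2p^l)$. Hence $h(c)=\mathcal L(\tau_a(c))$ for a linear functional $\mathcal L$ on $\C[a]$. By Proposition \ref{rel}(3), $\mathcal L$ kills the polynomials
$$\tau_a(X^{*k}W_k)=\sum_{j\ge0}r^{2j}\,(pu,abu)_k\,\big(e-(1+rbp^k)(a+b)u\big),\qquad u=p^j .$$
The $k$-th of these has degree exactly $k+1$. Together with $\mathcal L(1)=1-r^2$, this determines $\mathcal L$. It remains to show that summation against $m$ kills the same polynomials.

Put $\tilde m(a)=m(a)/(1-a/b)$ and
$$P(a)=(1-aa_+/p)(1-aa_-/p),\qquad R(a)=(1-a/a_+)(1-a/a_-).$$
Then $\tilde m(pa)R(pa)=p\,\tilde m(a)P(a)$ and $R(a_\pm)=0$. It follows that
\begin{equation}\label{parts}
\sum_{a\in\Sigma}\tilde m(a)\big(R(a)H(a)-pP(a)H(pa)\big)=0\qquad\text{for }H\in a^{-1}\C[a].
\end{equation}
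Indeed, the sums over positive and over negative $a$ both telescope, and their boundary terms at $0$ cancel.

Comparing the coefficients of $1$, $u$ and $up^k$ with the help of \eqref{const} gives the identity
\begin{multline*}
(r-b)(1-a/b)\big(e-(1+rbp^k)(a+b)u\big)\\
=\frac{rp}{a}\Big(R(a)(1-abu/p)-P(a)(1-abup^k)\Big)+\Big(r^2R(a)(1-p^{k+1}u)-pP(a)(1-u)\Big).
\end{multline*}
Multiply it by $\tilde m(a)r^{2j}(pu,abu)_k$, and sum over $a$ and then over $j$. The first term contributes zero, by \eqref{parts} with $H(a)=(pu)_k(abu/p)_{k+1}/a$. For the second term put $H(a,u)=(u)_{k+1}(abu/p)_k$. Its contribution is
$$\sum_{j,a}\tilde m(a)r^{2j}\big(r^2R(a)H(a,pu)-pP(a)H(pa,u)\big)=\sum_a\tilde m(a)R(a)\sum_jr^{2j}\big(r^2H(a,pu)-H(a,u)\big),$$
again by \eqref{parts}. The inner sum telescopes to $-H(a,1)=0$.
\end{proof}

\begin{lem}\label{inv}
We have $\E(B)=\A$. Consequently an $I$-invariant functional has the same norm on $B$ as on $\A$.
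\end{lem}

\begin{proof}
Put $u=p^j$ and $u'=abp^{j-1}$. The monomial $X^kY^lX^{*k}$ acts on $\delta_j$ by a polynomial in $u,u'$ whose top term is a nonzero multiple of $(u+u')^l(uu')^k$. As $j\ge0$ and $a\in\Sigma$ vary, the points $(u,u')$ form a Zariski dense set. Since $\pi_a(X)$ is injective, and adjoints handle negative weights, all the monomials $X^iY^lX^{*k}$ are linearly independent. Those of degree at most $N$ give $\binom{N+3}{3}$ independent invariants in $B_0+\dots+B_N$. By Proposition \ref{count} in the appendix, there are no others. The last assertion follows from $\omega=\omega\circ\E$.
\end{proof}

\subsection{Spherical functions}

Right multiplication by $L$ commutes with the action of $I$, by the coideal property. The element $L^k$ has a nonzero component of weight $k\lambda$, so $B^I=\C[L]$. For $c\in B$, the orthogonal projection of $c$ onto $B^I$ is thus a polynomial in $L$. Let $\chi_s(c)$ be the value of this polynomial at $s\in\C$. Then $\chi_s$ is $I$-invariant, $\chi_{\{\varrho\}}=\eps$, and
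\begin{equation}\label{eigen}
\chi_s(cL)=s\chi_s(c)=\chi_s(L^*c).
\end{equation}
Only the second equality needs comment. For $u\in I$ we have
$$L^*(u\rhd c)=u_{(2)}\rhd\big((S^{-1}(u_{(1)})\rhd L^*)\,c\big),\qquad S^{-1}(u)\rhd L^*=(u^*\rhd L)^*=\eps(u)L^*.$$
So $c\mapsto\chi_s(L^*c)$ is $I$-invariant, and therefore equals $\chi_s(L^*)\chi_s$. Finally $\chi_s(X^*)=\chi_s(X)$, because $\chi_s$ is a multiple of $\eps$ on $B_1$. Hence $\chi_s(L^*)=\chi_s(L)=s$.

\begin{prop}\label{sph}
On $B_k$ we have $\chi_s=\varphi_k(s)\eps$. For $c\in B$ and every polynomial $g$,
$$h(c\,g(L))=\int\chi_s(c)g(s)\,d\mu(s).$$
The finite functionals are exactly the functionals $h(\,\cdot\,g(L))$.
\end{prop}

\begin{proof}
Put $x_k=\chi_s(X^k)$ and $y_k=\chi_s(X^kY)$, so that $\chi_s=x_k\eps$ on $B_k$. Applying $\chi_s$ to $W_k$ gives
$$y_k=e\,(x_k-x_{k+1})/(1+rbp^k).$$
For $k\ge1$, Proposition \ref{rel}(1) gives
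$$X^*X^k-p^{2k}X^kX^*=(1-p^k)X^{k-1}(1+p^k+qp^{k-1}Y).$$
Now evaluate $\chi_s(L^*X^k-r^2p^{2k}X^kL)$ using \eqref{eigen}. We obtain
$$s(1-r^2p^{2k})x_k=r^{-1}(1-r^4p^{2k})x_{k+1}+p^k(1-r^2p^k)y_k+r(1-p^k)\big((1+p^k)x_{k-1}+qp^{k-1}y_{k-1}\big),$$
where the last term is absent for $k=0$. By \eqref{const},
\begin{align*}
(1+r^2p^k)(1+rbp^k)-rep^k&=(1-ra_+p^k)(1-ra_-p^k),\\
(1+p^k)(1+rbp^{k-1})+qep^{k-1}&=(1-ba_+p^{k-1})(1-ba_-p^{k-1}).
\end{align*}
After substituting for $y_k$ and $y_{k-1}$, we therefore have a three-term recurrence with outer coefficients $A_k$ and $C_k$. The middle coefficient is the one in \eqref{aw}, because all $x_k$ equal $1$ at $s=\{\varrho\}$. So $x_k=\varphi_k$.

Since $h$ is $I$-invariant, $h(\varphi_k(L))=h(X^k)=\delta_{k,0}$. Hence $h(g(L))=\int g\,d\mu$, and the displayed formula follows. The last assertion follows from the orthogonality of the $\varphi_k$.
\end{proof}

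Let $\Omega=\{w+w^{-1}:1\le|w|<1/r\}$. This is the interior of an ellipse, and $\{\varrho\}$ lies on its boundary. For $a\in\Sigma$ put
$$\xi_a(s)=\sum_{j\ge0}r^jP^a_j(s)\,\delta_j,\qquad
\kappa_a(s)=m(a)\frac{d\mu_a}{d\mu}(s)=\mathrm{const}\cdot m(a)(ab)_\infty\frac{\Pi_r\Pi_{a_+}\Pi_{a_-}}{\Pi_a}(s).$$
The constant is positive and independent of $a$. Since $\Pi_a$ is a tail of the product $\Pi_{a_+}$ or $\Pi_{a_-}$, the function $\kappa_a$ is entire, and it is $O(m(a))$ on compact sets. Cauchy's estimates applied to \eqref{asc} show that the $\xi_a:\Omega\to\ell^2$ are holomorphic and locally bounded, uniformly in $a$. The recurrence in \eqref{asc} gives $\pi_a(L)\xi_a(s)=s\xi_a(s)$.

\begin{prop}\label{rankone}
For $s\in\Omega$ and $c\in\A$,
\begin{equation}\label{decomp}
\chi_s(c)=\sum_{a\in\Sigma}\kappa_a(s)\,\big\langle\pi_a(c)\xi_a(s),\xi_a(\bar s)\big\rangle .
\end{equation}
In particular $\chi_s$ is bounded on $B$, and it depends holomorphically on $s\in\Omega$ in norm.
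\end{prop}

\begin{proof}
As matrices, $\pi_a(L)=DJ_aD^{-1}$, where $J_a=\pi_a(X+Y+X^*)$ is the Jacobi matrix of $\mu_a$. The entries of $g(J_a)$ are $\int gP^a_jP^a_l\,d\mu_a$. Therefore
$$\Tr\big(D^2\pi_a(c\,g(L))\big)=\int\langle\pi_a(c)\xi_a(s),\xi_a(s)\rangle\,g(s)\,d\mu_a(s).$$
Sum against $m(a)$, and compare Propositions \ref{haar} and \ref{sph}. Since $g$ is arbitrary, \eqref{decomp} holds on $[-2,2]$. By analytic continuation it holds on $\Omega$. The last assertion follows from Proposition \ref{haar} and Lemma \ref{inv}.
\end{proof}

The $a$-th term of \eqref{decomp} is given by an operator of rank at most one, with trace
$$M_a(s)=\kappa_a(s)\sum_{j\ge0}r^{2j}P^a_j(s)^2 .$$
We have $\sum_aM_a(s)=1$. For real $s$, the norm of the $a$-th term is $|M_a(s)|$.

\begin{lem}\label{mass}
The functions $(s+\{\varrho\})M_a(s)$ extend holomorphically to a common neighborhood of $\overline\Omega$, on which they are $O(m(a))$. The number $\Lambda_0=\sum_a|M_a(\{\varrho\})|$ equals $[2n-1]$ for $Sp(n,1)$ and $1+\{3\}[10]$ for $F_{4(-20)}$.
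\end{lem}

\begin{proof}
Let $q^{1/2}<r|w|<q^{-1/2}$. In Cauchy's formula for the coefficients in \eqref{asc}, move the contour out to $|z|=r/q$. It crosses only the pole $z=1/w$. So, uniformly in $a$ and $w$,
$$\frac{Q_j(s)}{(p)_j}=\frac{(a/w,b/w)_\infty}{(p,w^{-2})_\infty}\,w^j+O\big((q/r)^j\big).$$
Since $(p)_j/(ab)_j=(p)_\infty/(ab)_\infty+O(p^j)$, we get
$$r^{2j}P^a_j(s)^2=\frac{(a/w,b/w)_\infty^2}{(p,ab)_\infty(w^{-2})_\infty^2}\,(rw)^{2j}+O(q^{j/2}).$$
The error terms are holomorphic, and the main terms sum to a multiple of $(1-r^2w^2)^{-1}$. The factor $1-rw$ is cancelled by $\Pi_r$, and the factor $1+rw$ by $s+\{\varrho\}$. This proves the first assertion. It also gives
$$M_a(\{\varrho\})=\mathrm{const}\cdot m(a)\,(ar)_\infty^2\,\frac{\Pi_{a_+}\Pi_{a_-}}{\Pi_a}(\{\varrho\}),$$
and these numbers sum to $1$ by dominated convergence.

We have $a_+/r=p^{-1}$ for $Sp(n,1)$ and $a_+/r=p^{-3}$ for $F_{4(-20)}$. So $\Pi_{a_+}(\{\varrho\})=0$, and the negative points of $\Sigma$ contribute nothing. Let $N_k=M_{a_+p^k}(\{\varrho\})$. Then $N_k$ is proportional to $m(a_+p^k)\,(a_+/r)_k/(a_+r)_k$. It vanishes for $k>1$ in the first case and for $k>3$ in the second.

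For $Sp(n,1)$, the formula for $m$ gives $N_1/N_0=-[n-1]\{n\}/([n]\{n-1\})$. Now $[n]\{n-1\}=[2n-1]+1$ and $[n-1]\{n\}=[2n-1]-1$. Hence
$$N_0=\tfrac12(1+[2n-1]),\qquad N_1=\tfrac12(1-[2n-1]),\qquad\Lambda_0=[2n-1].$$

For $F_{4(-20)}$, the formula for $m$ gives
$$\frac{N_{k+1}}{N_k}=-\frac{\{k+3\}\{k+5\}[k+4][3-k]}{\{k\}\{k+2\}[k+1][k+8]}\qquad(k=0,1,2).$$
So $(N_0,N_1,N_2,N_3)$ is proportional to
$$\Big(\frac{\{1\}\{2\}(\{6\}+1)}{\{3\}},\ \ -\frac{\{1\}\{5\}[9]}{2\{4\}},\ \ \frac{\{6\}[10]}{2\{3\}},\ \ -\frac{\{5\}\{6\}\{7\}}{2\{2\}\{4\}}\Big).$$
Expanding both sides verifies the identities
$$\{1\}\{2\}(\{6\}+1)=\{3\}+[10],\qquad \{1\}\{2\}[9]+\{6\}\{7\}=\{2\}\{3\}\{4\}[5].$$
They show that the positive entries sum to $1+\frac12\{3\}[10]$ and the negative entries to $-\frac12\{3\}[10]$. The factor of proportionality is therefore $1$, and $\Lambda_0=1+\{3\}[10]$.
\end{proof}

\subsection{The Cowling--Haagerup constant}

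\begin{theo}\label{main}
For all $0<q<1$, quantum $Sp(n,1)$ with $n\ge2$ and quantum $F_{4(-20)}$ are weakly amenable, and
$$\Lambda(Sp_q(n,1))=[2n-1],\qquad\Lambda(F_{4(-20),q})=1+(q^3+q^{-3})[10].$$
\end{theo}

\begin{proof}
We first show that $\Lambda(G_q)\le\Lambda_0$, using analytic continuation as in \cite{DH} and \cite{DFY}. Let $\mathcal F$ be the norm closure of the finite functionals. By Proposition \ref{sph}, $\mathcal F$ contains $\int g(s)\chi_s\,d\mu(s)$ for every polynomial $g$, and hence for every continuous $g$. The support of $\mu$ is $[-2,2]$ and $s\mapsto\chi_s$ is norm continuous, so $\chi_s\in\mathcal F$ for $s\in[-2,2]$. By the identity theorem, $\chi_s\in\mathcal F$ for all $s\in\Omega$.

Let $s$ increase to $\{\varrho\}$. Then $\chi_s\to\eps$ pointwise on $B$. By Lemma \ref{inv}, Proposition \ref{rankone} and Lemma \ref{mass},
$$\|\chi_s\|\le\sum_a|M_a(s)|\longrightarrow\Lambda_0 .$$
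This gives the upper bound.

For the lower bound, regard $\A$ as a subalgebra of $\mathcal M=\prod_{a\in\Sigma}\mathcal B(\ell^2)$. The inclusion is isometric by Proposition \ref{haar}. Its image is weakly dense, because the $\pi_a$ are irreducible and inequivalent. Formula \eqref{decomp} extends each $\chi_s$ with $s\in\Omega$ to a normal functional on $\mathcal M$. Integrating, we obtain a normal extension of each finite functional $\omega=\int g(s)\chi_s\,d\mu(s)$. By Kaplansky's density theorem, the extension still has norm $\|\omega\|$.

Let $z_a$ be the sign of $M_a(\{\varrho\})$, and let $z=(z_a1)_a\in\mathcal M$. Put
$$\eta(s)=(s+\{\varrho\})\sum_az_aM_a(s).$$
By Lemma \ref{mass}, $\eta$ is holomorphic near $\overline\Omega$, and $\eta(\{\varrho\})=2\{\varrho\}\Lambda_0$. Expand $\eta$ in the Chebyshev polynomials $\mathsf T_k(w+w^{-1})=w^k+w^{-k}$. The coefficients are $O(r_1^k)$ for some $r_1<r$. The matrix $\mathsf T_k(J_a)$ has norm at most $2$, and its entries vanish at distance greater than $k$ from the diagonal. Conjugating by $D$ gives $\|\mathsf T_k(L)\|\le2(2k+1)r^{-k}$. So the series for $\eta(L)$ converges in norm, and $\eps(\eta(L))=\eta(\{\varrho\})$.

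Let $y_N=((1+f_v)/2)^N$. This is a polynomial in $L$ with $\|y_N\|\le1=\eps(y_N)$. Since $\pi_a(L)\xi_a(s)=s\xi_a(s)$, the elements $z(L+\{\varrho\})y_N$ and $\eta(L)y_N$ have the same value under $\chi_s$ for every $s\in[-2,2]$. So they have the same value under every finite functional.

Suppose that $\omega_i$ are finite functionals with $\|\omega_i\|\le C$ and $\omega_i\to\eps$ pointwise on $B$. The convergence extends to the norm closure of $B$. Hence
$$2\{\varrho\}\Lambda_0=\lim_i\omega_i\big(\eta(L)y_N\big)=\lim_i\omega_i\big(z(L+\{\varrho\})y_N\big)\le C\big(2\{\varrho\}+\|(L-\{\varrho\})y_N\|\big).$$
Finally $L-\{\varrho\}=(f_v-1)/(\gamma n_0)$, and von Neumann's inequality gives
$$\|(f_v-1)y_N\|\le\sup_{|\zeta|\le1}|\zeta-1|\,\Big|\frac{1+\zeta}{2}\Big|^N\longrightarrow0 .$$
Therefore $C\ge\Lambda_0$, and Lemma \ref{mass} gives the stated values.
\end{proof}

\section{Concluding Remarks}

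\begin{enumerate}
\item
Both constants are strictly decreasing functions of $q\in(0,1)$. So within each family, $\Lambda(G_q)$ determines $q$. For quantum $Sp(2,1)$ the constant is $q^2+1+q^{-2}$, which takes every value in $(3,\infty)$.

\medskip
\item
Formula \eqref{decomp} shows where the excess over $1$ comes from. All the $\kappa_a(s)$ are nonnegative for $a_-+a_-^{-1}\le s\le a_++a_+^{-1}$, so $\chi_s$ is a state there. For $a_++a_+^{-1}<s<\{\varrho\}$, the coefficient $\kappa_{a_+p}(s)$ is negative, so $\chi_s$ is not positive. Writing $s=\{x\}$, the second range is $2n-1<x<2n+1$ or $5<x<11$. These are the gaps that Kostant found in the classical complementary series \cite{Kos}.

\medskip
\item
We have not treated quantum $SO(n,1)$ and $SU(n,1)$. We expect that the same method gives the constant $1$ for them.
\end{enumerate}

\section{APPENDIX: Counting invariants}

\begin{prop}\label{count}
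The $U_\bullet$-invariants in $\bigoplus_{k\le N}V(k\lambda)$ have dimension at most $\binom{N+3}{3}$.
\end{prop}

\begin{proof}
The multiplicity is determined by characters, so we may take $q=1$. Let $\mathbb F=\mathbb H$, or let $\mathbb F=\mathbb O$ and $n=2$. Realize $\mathbb FP^n$ as the set of Hermitian idempotent matrices of trace one. For $k\le N$, the module $V(k\lambda)$ consists of polynomial functions of degree at most $N$ in the real coordinates of the matrix. The algebra $U_\bullet$ corresponds to the connected pointwise stabilizer $M$ of a closed geodesic.

Use the affine chart $(1:z)$ with $z=(z_1,z')\in\mathbb F\times\mathbb F^{n-1}$, in which the geodesic is given by $z_1\in\mathbb R$, $z'=0$. The functions
$$\ell_0=\frac1{1+|z|^2},\qquad \ell_1=\frac{\operatorname{Re}z_1}{1+|z|^2},\qquad \ell_2=\frac{|z_1|^2}{1+|z|^2}$$
are algebraically independent $M$-invariants of degree one. Put $\mathcal R=\C[\ell_0,\ell_1,\ell_2]$.

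Let $f$ be an $M$-invariant function of degree at most $N$. Then $(1+|z|^2)^Nf$ is a polynomial in the real coordinates of $z$. The group $M$ acts linearly on $z$, and it is transitive on the product of the unit spheres of $\operatorname{Im}\mathbb F$ and $\mathbb F^{n-1}$. So this polynomial lies in $\C[\operatorname{Re}z_1,|z_1|^2,|z'|^2]$, and $\ell_0^jf\in\mathcal R$ for large $j$. Exchanging the first two homogeneous coordinates normalizes $M$, fixes $\ell_1$ and exchanges $\ell_0$ with $\ell_2$. Hence $\ell_2^jf\in\mathcal R$ as well. Since $\ell_0$ and $\ell_2$ are coprime in $\mathcal R$, we get $f\in\mathcal R$.

It remains to bound the degree of $f$ as an element of $\mathcal R$. Restrict to $\C P^2$ and complexify, so that the points are the matrices $xy^{\mathsf t}$ with $x,y\in\C^3$ and $y^{\mathsf t}x=1$. Consider the curve
$$x=(x_0,x_1,1),\qquad y=\big(\theta y_0,\ \theta y_1,\ 1-\theta(x_0y_0+x_1y_1)\big),\qquad\theta\in\C .$$
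The matrix entries are affine in $\theta$, so $f$ has degree at most $N$ in $\theta$. Along the curve,
$$(\ell_0,2\ell_1,\ell_2)=\theta\,(x_0y_0,\ x_0y_1+x_1y_0,\ x_1y_1).$$
Every vector of $\C^3$ occurs on the right, because every binary quadratic form factors. So $f$ has degree at most $N$ in $\ell_0,\ell_1,\ell_2$, and the bound follows.
\end{proof}

\end{document}
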